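# Gluing special Lagrangian conical singularities: arbitrary models, independent scales and the sharp range of parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joyce and Imagi desingularise a compact special Lagrangian $X$ with conical singularities by gluing in asymptotically conical models at a scale $t$, in a family of almost Calabi–Yau structures with parameter $s$. They assume that $X$ approaches its cones at a power rate, that the models have rate at most $0$, and that $|s|$ is bounded by a power of $t$.

We remove the first assumption and replace Imagi's range $|s|<t^\theta$, $\theta>2$, by $\theta>2-\gamma_*$, where $\gamma_*\in(0,2]$ is a spectral invariant of the cones. This threshold is sharp. If instead the first assumption is kept, we remove the other two entirely and allow unrelated scales at the different singular points. For stable cones this holds in the given family. For unstable cones it holds after a small correction of the Kähler form within its class, taken from a fixed finite-dimensional space. Such a correction cannot be avoided in general.

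## 1. Introduction

### 1.1 Setting

Let $m\ge3$. An almost Calabi–Yau structure $(\omega,J,\Omega)$ on a manifold $M^{2m}$ is a Kähler structure with a holomorphic volume form. It determines a function $\psi>0$ such that each tangent space is isomorphic to $(\mathbb C^m,\omega_0,\psi^m\Omega_0)$. An $m$-dimensional submanifold is *special Lagrangian* (SL) if $\omega$ and $\operatorname{Im}\Omega$ vanish on it. It is oriented by $\operatorname{Re}\Omega$. Fix a smooth family $(\omega^s,J^s,\Omega^s)$, $s\in\mathbb R^n$, equal to $(\omega,J,\Omega)$ at $s=0$.

Let $X$ be an embedded SL submanifold without compact components. Assume that its closure $\bar X=X\sqcup S$ is compact, with $S$ finite. At each $x\in S$ fix a Darboux chart in which $\Omega(0)=\psi(x)^m\Omega_0$. Let $C_x\subset\mathbb C^m\setminus0$ be an SL cone with smooth compact link $\Sigma_x=\bigsqcup_j\Sigma_{xj}$. We assume that $X$ is parametrised near $x$ by a map $\varphi$ on $C_x$ with
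$$|\nabla^\ell(\varphi-\mathrm{id})|=o(r^{1-\ell})\quad\text{for all }\ell\ge0\tag{1.1}$$
as $r\to0$.

A *model* is a properly embedded SL submanifold $L_x\subset\mathbb C^m$ that satisfies (1.1) as $r\to\infty$. We say that $X$ *has rate* $\mu>2$ if (1.1) improves to $O(r^{\mu-1-\ell})$. Likewise $L_x$ *has rate* $\lambda<2$ if it improves to $O(r^{\lambda-1-\ell})$. No rate is assumed unless stated.

Write points of $\mathbb C^m$ as $y=y'+iy''$. A model has two invariants.

* $Y(L_x)\in H^1(\Sigma_x)$ is the class of $\sum y''_a\,dy'_a$ on the ends of $L_x$.
* $Z(L_x)$ is the vector of integrals of a primitive of $\operatorname{Im}\Omega_0$ over cross-sections of the ends, oriented as the boundary of the compact part.

By Stokes' theorem, $Z(L_x)$ lies in the space $\mathcal Z_x\subset\mathbb R^{\pi_0(\Sigma_x)}$ of vectors that sum to zero over the ends of each component of $L_x$.

The gluing parameters are $\varpi=(s,t,z)$, with scales $t_x>0$ and fluxes $z_x\in\mathcal Z_x$. Put $z^0_x=\psi(x)^mZ(L_x)$ and $\varpi_0=(0,0,z^0)$. Write $t_{\min},t_{\max}$ for the smallest and largest scale, and $\partial:H^1(\Sigma_x)\to H^2_c(X)$ for the connecting map. The cohomological conditions of [J4, I] become
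$$[\omega^s]|_{\bar X}=\sum_x t_x^2\,\partial Y(L_x)\quad\text{in }H^2(\bar X)\cong H^2_c(X),\tag{I}$$
$$[\operatorname{Im}\Omega^s]\cdot[\bar X']=\sum_{(x,j)\text{ an end of }X'}t_x^m z_{xj}\quad\text{for each component }X'\subset X.\tag{II}$$

### 1.2 Previous results

Joyce [J3, J4] proved gluing theorems when $X$ has a rate, the models have rate $\le0$, the scales are equal, and $|s|$ is bounded by a certain power of $t$. When $Y(L_x)\ne0$ he also assumed that $m<6$ and that both sides of (II) vanish.

Imagi [I, Theorems 1.1, 1.2 and 1.4] removed these last two assumptions in the range $|s|<t^\theta$, $\theta>2$, and proved smooth dependence on the parameters. In that range, (I) forces $\sum_x\partial Y(L_x)=0$. To my knowledge these are the best general results for compact special Lagrangians.

Pacini [P] glued SL conifolds in $\mathbb C^m$ using rapidly decaying models. In other calibrated geometries, Lotay [Lo] studied obstructed coassociative gluing, and Englebert [E] glued slowly decaying models into unobstructed Cayley submanifolds.

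The rate assumptions are real restrictions. Chen and Lien [CL] recently constructed SL singularities that satisfy (1.1) but converge only logarithmically. Models of positive rate arise from Marshall's deformation theory [Ma].

### 1.3 New results

For $\gamma\ge0$, let $\mathcal E_{x,\gamma}$ be the space of harmonic functions on $C_x$ that are homogeneous of degree $\gamma$. Call $\gamma$ *critical* if some $\mathcal E_{x,\gamma}\neq0$. The critical numbers form a discrete set containing $0$, $1$ and $2$.

Let $\mathcal G_{x,1}\subset\mathcal E_{x,1}$ consist of the restrictions of linear functions. Let $\mathcal G_{x,2}\subset\mathcal E_{x,2}$ consist of the restrictions of $\mathfrak{su}(m)$ moment maps. Put $\mathcal G_{x,\gamma}=0$ otherwise, and define
$$I(\nu)=\sum_x\sum_{0<\gamma<\nu}\dim(\mathcal E_{x,\gamma}/\mathcal G_{x,\gamma}),\qquad \gamma_*=\max\{\nu\in(0,2]:I(\nu)=0\}.$$
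For non-planar cones, $I(2+)=\lim_{\nu\downarrow2}I(\nu)$ is the sum of Joyce's stability indices [J2]. The cones are *stable* if it vanishes.

**Definition.** Compact submanifolds $N_i$ *converge to $X$ with bubbles $L_x$ at scales $t_{x,i}\to0$* if there are diffeomorphisms $\phi_i\to\mathrm{id}$ in $C^\infty$ such that $N_i'=\phi_i^{-1}(N_i)$ has the following properties.

* In the chart at $x$, $t_{x,i}^{-1}N_i'\to L_x$ smoothly on compact sets, with multiplicity one.
* Outside the balls of radius $Rt_{x,i}$, $N'_i$ is the graph over $X$ of a normal field $W_i$. For every $\ell$, $\lim_{R\to\infty}\limsup_i\sup r^{\ell-1}|\nabla^\ell W_i|=0$, where $r$ is the distance to $S$.

In particular $N_i\to\bar X$ as varifolds.

**Definition.** Let $\mathcal P$ be an open set of parameters and $V\subset C_c^\infty(M)$ a finite-dimensional space. *Gluing holds on $\mathcal P$ with corrections in $V$* if, for $\varpi\in\mathcal P$ close enough to $\varpi_0$, there are $v(\varpi)\in V$ and compact embedded submanifolds $N_\varpi$, both smooth in $\varpi$, such that:

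1. $N_\varpi$ is SL for $(\omega^s+dd^cv(\varpi),J^s,\Omega^s)$ if and only if (I) and (II) hold.
2. As $\varpi\to\varpi_0$ subject to (I) and (II), $v(\varpi)\to0$ and $N_\varpi$ converges to $X$ with bubbles $L_x$ at scales $t_x$.

When $V=0$ the given structures are not changed.

**Theorem A (no rate on $X$).** *Suppose the models have rate $0$. For every $\theta>2-\gamma_*$, gluing holds with $V=0$ on*
$$\{|s|+t_{\max}^2<t_{\min}^\theta\}.$$
*More generally, suppose the models have rate $\lambda$, and let $0\le\lambda<\gamma\le2$ and $\theta>2-\gamma$. Then gluing holds on $\{|s|+t_{\max}^{2-\lambda}<t_{\min}^\theta\}$ with $\dim V\le I(\gamma)$.*

**Theorem B (arbitrary models and parameters).** *Suppose $X$ has a rate $\mu>2$, and let the models be arbitrary. Then gluing holds on the whole parameter space, with $\dim V\le I(2+)$. In particular, for stable cones, (I) and (II) alone suffice for gluing in the given family. No inequality between $s$ and the scales, or among the scales, is needed.*

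In both theorems $V$ is independent of the models and of the family. It can be chosen in $C_c^\infty(O)$ for any open set $O$ that meets every component of $X$.

**Theorem C (sharpness).** *Suppose $H^1_c(X)\to H^1(X)$ is zero, for example $b^1(X)=0$, and no $\bar C_x$ is a plane. Consider convergence with all scales equal to $t_i$.*

1. *Let $0<\theta<2-\gamma_*$. There is a family $(\omega+s\,dd^cv,J,\Omega)$, $s\in\mathbb R$, with the following property. If $s_i\to0$ and SL submanifolds for the parameters $s_i$ converge to $X$ with any bubbles at scale $t_i$, then $s_i=o(t_i^\theta)$.*
2. *If SL submanifolds of $(M,\omega,J,\Omega)$ converge to $X$ with bubbles $L_x$, then each $L_x$ has a translate of rate $\lambda$ for every $\lambda>0$.*

In the family of part 1, conditions (I) and (II) do not involve $s$. If they hold at $s=0$, they also hold at $s=t^\theta/2$, where gluing is impossible. So the threshold in Theorem A cannot be lowered. Part 2 shows that models of genuinely positive rate cannot in general be glued without a correction.

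Theorem A contains Imagi's gluing theorems (see §6). We do not treat the endpoint $\theta=2-\gamma_*$, or the case where neither $X$ nor the models have a rate. A nonzero correction need not preserve Ricci-flatness.

**Method.** Moving the singular points and cones, and varying the Kähler form to reach the obstruction space, are ideas from [J2]. Patching right inverses is standard; compare [P, I]. Three further devices drive the proof.

* We superpose the two pieces along the whole neck, so that the error is the product of their deviations from the cone.
* We use a weight with different exponents on the two sides of the neck.
* We prescribe the fluxes exactly, so that (II) removes the last obstruction by Stokes' theorem.

## 2. Preliminaries

Fix a smooth function $\chi:\mathbb R\to[0,1]$ with $\chi=1$ on $(-\infty,2]$ and $\chi=0$ on $[3,\infty)$. Shrink $O$ so that $\bar O\cap S=\emptyset$. Constants $C$ never depend on the gluing parameters.

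### 2.1 Graphs and norms

Give cotangent bundles the symplectic form $\omega_{\rm can}$ that pulls back to $-d\xi$ on the graph of a 1-form $\xi$. By [J1, Theorem 4.3], $C_x$ has a dilation-equivariant Weinstein neighbourhood $\Phi_C$, defined where $|\xi|/r$ is small.

In this neighbourhood, $X$ near $x$ is the graph of a closed form of size $o(r)$. Radial integration writes this form as $dA_x$ with $A_x=o(r^2)$. The ends of $L_x$ form the graph of a closed form $\beta_x=o(r)$ with $[\beta_x]=Y(L_x)$. These bounds hold with derivatives, and improve accordingly when a rate is assumed. Let $\beta_x^t$ be the form whose graph is $t_xL_x$, so that $[\beta_x^t]=t_x^2Y(L_x)$.

Enlarge the ambient metric and shrink the models by fixed factors. This only multiplies the parameters by constants. We may then assume:

* the charts contain $\{|y|\le8\}$ and are disjoint from each other and from $\bar O$;
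* $A_x$ is defined for $r<5$, and $\beta_x$ for $r>1/2$;
* $r^{-2}|A_x|$, $r^{-1}|dA_x|$ and $r^{-1}|\beta_x|$ are as small as we wish.

Give $X$ and $L_x$ reference metrics equal to the cone metric on these ends. Extend $r$ to a positive function, with $r\ge5$ on the rest of $X$ and $r\le1/2$ on the rest of $L_x$. Identify $m$-forms with functions using the reference volume forms.

Fix $\alpha\in(0,1)$. Let $[u]_\ell(q)$ be the scale-invariant $C^{\ell,\alpha}$ norm of $u$ on the ball about $q$ whose radius is a small fixed multiple of $r(q)$. Thus the $i$-th derivative carries a factor $r^i$. The space $C^{\ell,\alpha}_\delta$ has norm $\sup r^{-\delta}[u]_\ell$. For a 1-form put
$$\hat\xi=(r^{-1}\xi,\nabla\xi),\qquad\langle\xi\rangle=r^{-1}[\xi]_1.$$
Both are invariant under dilation of graphs, and $\langle du\rangle\le Cr^{-2}[u]_2$.

By the parametric Darboux theorem, after an isotopy fixing $S$ we may assume $\omega^s=\omega_0$ on $\{|y|\le7\}$ in each chart. For $v$ in a finite-dimensional subspace of $C_c^\infty(O)$, put $\omega^{s,v}=\omega^s+dd^c_{J^s}v$.

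Extend $\xi\mapsto\Phi_C(\beta_x+\xi)$ from $\{r\ge1\}$ to a Weinstein neighbourhood $\Phi_x$ of $L_x$. Extend $\xi\mapsto\Phi_C(dA_x+\xi)$ from $\{r\le4\}$ to a smooth family of tubular neighbourhoods $\Phi_X^{s,v}$ of $X$, equal to the identity on the zero section, with
$$(\Phi_X^{s,v})^*\omega^{s,v}=\omega_{\rm can}+\pi^*(\omega^{s,v}|_X).$$
These are the constructions of [J1, Theorems 4.6, 4.8 and 7.5]. They use no rate. Indeed, the extension takes place over a compact set, by Moser's argument with the fibrewise radial homotopy, and the Moser field vanishes over the region where the forms already agree.

The form $\omega^{s,v}|_X$ is compactly supported and represents the left side of (I).

If $W$ is a vector field along an SL submanifold and $\iota_W\omega$ restricts to $-\xi$, then $\iota_W\operatorname{Im}\Omega$ restricts to $\psi^m{*\xi}$. Here $*$ is the Hodge star of the induced metric. The linearised operators are therefore
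$$D_X\xi=d(\psi^m{*\xi}),\quad \Delta_X=D_Xd\quad\text{on }X,\qquad \Delta_xu=\psi(x)^m\,d{*du}\quad\text{on }L_x.$$

### 2.2 Finite-dimensional parameters

For small $s$ and $\tau\in\mathbb C^m$, choose a smooth family of symplectic matrices $\Gamma_x(s,\tau)$ with $\Gamma_x(0,0)=1$ and $\Gamma_x^*(\Omega^s(\tau))=\psi^s(\tau)^m\Omega_0$.

Let $f=(\tau_x,B_x)_x$ be small, with $B_x\in\mathfrak{su}(m)$. The map
$$y\mapsto\tau_x+\Gamma_x(s,\tau_x)e^{B_x}y$$
is the time-one flow of a small Hamiltonian of degree at most $2$ vanishing at $0$. Multiply these Hamiltonians by $\chi(|y|)$, and let $\phi_{s,f}$ be the resulting time-one flow on $M$. It preserves $\omega^{s,v}$.

For noncritical $\nu\in(0,3)$, restrict $f$ to the space
$$\mathfrak f_\nu=\begin{cases}0&\nu<1,\\ \bigoplus_x\mathbb C^m&1<\nu<2,\\ \bigoplus_x(\mathbb C^m\oplus\mathfrak{su}(m))&\nu>2.\end{cases}$$

Let $H$ be a space of closed 1-forms on $X$, supported in $\{r\ge2\}$, that maps isomorphically to $H^1_c(X)$. Let $\chi_{xj}$ equal $\chi(r)$ on the end $(x,j)$ and zero elsewhere. Then $d\chi_{xj}\in H+dC_c^\infty(X)$. If $H^1_c(X)\to H^1(X)$ is zero, we take
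$$H=\Big\{d\sum c_{xj}\chi_{xj}:\ c\text{ sums to zero over the ends of each component of }X\Big\}.\tag{2.1}$$

Hodge theory provides a linear operator $T$ from 2-forms supported in $\{r\ge2\}$ to 1-forms supported in $\{r\ge3/2\}$, bounded in each Hölder norm, such that $dT\beta=\beta$ whenever $\beta$ is closed and $[\beta]=0$ in $H^2_c(X)$.

Write $k=(v,f,\eta)$ with $\eta\in H$. Put $p=(s,k)$ and $\Omega^p=\phi_{s,f}^*\Omega^s$. By construction there are smooth positive functions $\vartheta_x(p)$ such that
$$\operatorname{Im}\Omega^p-\vartheta_x(p)\operatorname{Im}\Omega\quad\text{vanishes at }x\text{ for all }p.\tag{2.2}$$

Put $P_X(p,\xi)=(\Phi_X^{s,v}\circ\xi)^*\operatorname{Im}\Omega^p$. Then $P_X(p,0)=\operatorname{Im}\Omega^p|_X$, so (2.2) gives
$$[\partial_p^\ell P_X(p,0)]_0\le Cr\qquad(\ell\le2).\tag{2.3}$$
Moreover $\partial_\xi P_X(0,0)=D_X$ and $\partial_fP_X(0,0)f=\Delta_Xh_f$, where $h_f$ is the restriction to $X$ of the infinitesimal Hamiltonian. Near $x$,
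$$h_f=l_\tau+q'_\tau+q_B.$$
Here $l_\tau$ is the linear Hamiltonian of translation by $\tau$, $q'_\tau$ is a quadratic form depending linearly on $\tau$, and $q_B$ is the moment map of $B$. Define
$$\Lambda k=D_X\big(T(dd^cv|_X)+\eta\big)+\Delta_Xh_f.$$
By (2.3), $[\Lambda k]_0\le Cr|k|$.

## 3. Linear theory on the pieces

**Lemma 3.1.** *Let $\delta\in(2-m,0)$, or let $\delta>0$ be noncritical. Then $\Delta_X$ and $\Delta_x$ are Fredholm operators $C^{2,\alpha}_\delta\to C^{0,\alpha}_{\delta-2}$, and in each case the image together with $C_c^\infty$ spans the target. For $\delta\in(2-m,0)$ the index of $\Delta_x$ is $0$. For $\delta>0$ the index of $\Delta_X$ is $-\sum_x\sum_{0\le\gamma<\delta}\dim\mathcal E_{x,\gamma}$.*

*Proof.* We use two standard facts [LM, MP, Ma]. First, for these $\delta$ the cone Laplacian is an isomorphism $C^{2,\alpha}_\delta(C_x)\to C^{0,\alpha}_{\delta-2}(C_x)$. Second, the stated index formulas hold for the Laplacians of the reference metrics, whose ends are exactly conical.

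By (1.1), far along the ends each of our operators agrees with a small perturbation of a multiple of the cone Laplacian. This perturbation can be defined on the whole cone, where it is invertible. Applying its inverse and cutting off solves $\Delta u=g$ up to a compactly supported error. A local parametrix makes that error smooth.

The same inverse and interior Schauder estimates give
$$\|u\|_{C^{2,\alpha}_\delta}\le C\big(\|\Delta u\|_{C^{0,\alpha}_{\delta-2}}+\|u\|_{C^0(K)}\big)$$
for a compact set $K$. This argument applies all along the linear homotopy to the reference Laplacian. So the homotopy consists of semi-Fredholm operators, and the index is constant along it. ∎

For a function $u$ on $L_x$ put
$$\mathrm{Fl}(u)_j=\psi(x)^m\int_{\Sigma_{xj}\times\{r=1\}}*du.$$
Let $\Pi_x$ be the orthogonal projection onto $\mathcal Z_x$.

**Lemma 3.2.** *For noncritical $\kappa>0$, the map*
$$(\Delta_x,\Pi_x\mathrm{Fl}):C^{2,\alpha}_\kappa(L_x)\to C^{0,\alpha}_{\kappa-2}(L_x)\oplus\mathcal Z_x$$
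*has a bounded right inverse.*

*Proof.* Take $\delta\in(2-m,1-m/2)$. At weight $\delta$, $\Delta_x$ is injective by the maximum principle, hence bijective. So the image at weight $\kappa$ contains $C_c^\infty$, and $\Delta_x$ is onto at that weight by Lemma 3.1.

Bijectivity at weight $\delta$ also gives, for each $c\in\mathbb R^{\pi_0(\Sigma_x)}$, a harmonic function $u_c$ with $u_c-c_j=O(r^\delta)$ on the $j$-th end. Its flux lies in $\mathcal Z_x$. Since $2\delta+m-2<0$, integration by parts gives
$$\psi(x)^m\int|du_c|^2=\sum_jc_j\,\mathrm{Fl}(u_c)_j.$$
Hence $c\mapsto\mathrm{Fl}(u_c)$ has kernel of dimension $b^0(L_x)$, and so maps onto $\mathcal Z_x$. The map in the lemma is therefore onto, with finite-dimensional kernel. ∎

For noncritical $\nu\in(0,3)$, let $F_\nu\subset C^{0,\alpha}_{\nu-2}(X)$ consist of the functions with zero integral on each component. By Stokes' theorem it contains the images of $\Delta_X$ and $\Lambda$. Define
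$$\mathcal O_\nu=F_\nu\big/\big(\Delta_XC^{2,\alpha}_\nu+\Lambda(\mathfrak f_\nu\oplus H)\big).$$

**Lemma 3.3.**

(a) *$\dim\mathcal O_\nu\le I(\nu)$.*

(b) *There is a subspace $V\subset C_c^\infty(O)$ that $\Lambda$ maps isomorphically onto $\mathcal O_\nu$.*

(c) *Assume the hypotheses of Theorem C, and let $\nu<2$. Then $\dim\mathcal O_\nu=I(\nu)$, and for $k\in V\oplus\mathfrak f_\nu\oplus H$,*
$$\|u\|_{C^{2,\alpha}_\nu}+|k|\le C\|\Delta_Xu+\Lambda k\|_{C^{0,\alpha}_{\nu-2}}.\tag{3.1}$$

*Proof.* (a) Let $\mathcal U$ be spanned by $C^{2,\alpha}_\nu$, the $\chi_{xj}$, and the $h_f$ with $f\in\mathfrak f_\nu$. Suppose $\sum c_{xj}\chi_{xj}+h_f=O(r^\nu)$, and let $r\to0$. We find in turn that:

* $c=0$;
* $l_\tau|_{C_x}=0$ if $\nu>1$;
* $q_B|_{C_x}=0$ if $\nu>2$ and $\tau=0$.

Taking $\tau$ and $B$ in complements of the kernels of these restrictions gives
$$\dim(\mathcal U/C^{2,\alpha}_\nu)\ge\sum_x\Big(b^0(\Sigma_x)+\sum_{0<\gamma<\nu}\dim\mathcal G_{x,\gamma}\Big).\tag{3.2}$$
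By Lemma 3.1, $\Delta_X:\mathcal U\to C^{0,\alpha}_{\nu-2}$ therefore has index at least $-I(\nu)$.

Elements of $\mathcal U$ are bounded and have gradient $O(r^{-1})$. Integration by parts shows that the kernel consists of the locally constant functions. Its dimension $b^0(X)$ equals the codimension of $F_\nu$, so $\dim(F_\nu/\Delta_X\mathcal U)\le I(\nu)$. Finally,
$$\Delta_X\mathcal U\subset\Delta_XC^{2,\alpha}_\nu+\Lambda(\mathfrak f_\nu\oplus H).\tag{3.3}$$

(b) The form $T(dd^cv|_X)-d^cv|_X$ is closed and compactly supported. So $\Lambda v$ and $D_X(d^cv|_X)$ have the same class in $\mathcal O_\nu$. Every smooth 1-form $\xi$ compactly supported in $X\cap O$ equals $d^cv|_X$ for some $v\in C_c^\infty(O)$: take $v$ vanishing on $X$ with the appropriate normal derivative. It remains to show that these $D_X\xi$ span $\mathcal O_\nu$.

Consider a continuous functional on $C^{0,\alpha}_{\nu-2}$ that annihilates them and $\Delta_XC^{2,\alpha}_\nu$. On $C_c^\infty$ it is a distribution $h$ with $\Delta_Xh=0$, so $h$ is smooth. Also $dh=0$ on $X\cap O$. By unique continuation, $h$ is locally constant.

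The functional thus agrees with $g\mapsto\int hg$ on $C_c^\infty+\Delta_XC^{2,\alpha}_\nu$, which is the whole space by Lemma 3.1. Hence it vanishes on $F_\nu$, as required.

(c) Suppose $l_\tau|_{C_x}=0$ with $\tau\ne0$. Then $\tau$ is everywhere tangent to $C_x$, so $\bar C_x$ is invariant under translation by $\tau$. It is then smooth at $0$, hence a plane, which is excluded.

So equality holds in (3.2). By (2.1) equality holds in (3.3) as well, and thus $\dim\mathcal O_\nu=I(\nu)$.

Now suppose $\Delta_Xu+\Lambda k=0$, with $\eta=d\sum c_{xj}\chi_{xj}$ as in (2.1). Then $v=0$ by (b), and $u+h_f+\sum c_{xj}\chi_{xj}$ is locally constant. Its limits at the ends and (2.1) force $c=0$, so this function vanishes. Then $h_f=O(r^\nu)$, which gives $f=0$ and $u=0$. The operator is injective with closed range, which proves (3.1). ∎

From now on $V$ is as in (b), and $k\in V\oplus\mathfrak f_\nu\oplus H$.

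## 4. The approximate solution

Let $N_t$ be the abstract manifold obtained from $X\setminus\bigcup_x\{r<t_x\}$ and the pieces $N_x=t_xL_x\cap\{r\le4\}$ by identifying the necks $C_x\cap\{t_x\le r\le4\}$. The reference metrics and radius functions agree on the necks. On the neck at $x$ put
$$\zeta_t=d\big[(1-\chi(r/t_x))A_x\big]+\chi(r)\beta_x^t.$$

For a 1-form $\xi$ on $N_t$ with $\langle\xi\rangle$ small, define $\iota_\xi:N_t\to M$ as follows:

* on $N_x\cap\{r\le2t_x\}$, use the graph of $\xi$ in the neighbourhood $\Phi_x$ rescaled by $t_x$;
* on the neck, use $\Phi_C(\zeta_t+\xi)$;
* on $\{r\ge3\}$, use $\Phi_X^{s,v}(\xi)$.

These definitions agree on overlaps, and
$$\iota_\xi^*\omega^{s,v}=\omega^{s,v}|_X-\sum_xd\chi\wedge\beta_x^t-d\xi.\tag{4.1}$$

For small $t$, $p$ and $\langle\xi\rangle$, the map $\iota_\xi$ is an embedding. Indeed, on each neck it is a graph over the cone. On any fixed region $\{r\ge r_1\}$ it is $C^1$-close to the inclusion of $X$. On $\{r\le Rt_x\}$, with $R$ fixed, it is $C^1$-close to the inclusion of $L_x$ after rescaling. All remaining pairs of points are separated because $|\iota_\xi|$ is comparable to $r$ on the necks.

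Set
$$\sigma=T\Big(\omega^{s,v}|_X-\sum_xd\chi\wedge\beta_x^t\Big),\qquad\xi=\sigma+\eta+du.$$
The class of $d\chi\wedge\beta_x^t$ is $t_x^2\partial Y(L_x)$. So (4.1) shows that
$$\iota_\xi\text{ is Lagrangian for }\omega^{s,v}\iff\text{(I) holds}.\tag{4.2}$$

Let $\Psi^p$ be the radial primitive of $\operatorname{Im}\Omega^p$ in the chart at $x$. With $\xi$ as above, define
$$P(p,u)=\iota_\xi^*\operatorname{Im}\Omega^p,\qquad Z_x(p,u)_j=t_x^{-m}\int_{\Sigma_{xj}\times\{r=t_x\}}\iota_\xi^*\Psi^p.$$

**Uniformity in $t$.** The pullback of $\Omega^p$ under dilation by $\rho$, divided by $\rho^m$, is smooth in $(p,\rho)$ up to $\rho=0$. Hence on the neck
$$P=G(p,r,\hat\zeta_t+\hat\xi),$$
where $G$ is independent of $t$ and smooth up to $r=0$. We suppress its dependence on the point of the link. The function $G(0,0,\cdot)$ is $\psi(x)^m$ times the flat SL operator.

On the compact core of $L_x$, $P$ is likewise a fixed smooth function of $(p,t_x,\hat\xi)$, up to $t_x=0$. On $X\cap\{r\ge3\}$ it is a fixed smooth function of $(p,\hat\xi)$. All arguments range over compact sets. So Taylor estimates for $P$ in the norms $[\cdot]_0$ have constants independent of $t$.

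In the same way, $Z_x$ is a fixed smooth function of $p$, of $t_x\ge0$, and of the rescaled function $t_x^{-2}u(t_x\,\cdot)$ near $\{r=1\}\subset L_x$. When all three vanish, its value is $z_x^0$ and its derivative in the last variable is $\mathrm{Fl}$.

To measure the deviations from the cones, put
$$a(\rho)=\rho+\max_x\sup_{r\le\min(\rho,4)}r^{-2}[A_x]_2,\qquad b(R)=R^{-2}+\max_x\sup_{r\ge\max(R,1)}\langle\beta_x\rangle.$$
Then $a(\rho)\to0$ as $\rho\to0$, and $b(R)\to0$ as $R\to\infty$. Define uniformly bounded functions on $N_t$ by
$$\mathbf a=a(r),\qquad\mathbf b=\begin{cases}b(r/t_x)&\text{on }N_x\cap\{r\le1\},\\ b(1/t_{\max})&\text{on }\{r>1\}.\end{cases}$$
Let $\chi_X$ equal $1-\chi(r/t_x)$ on each $N_x$ and $1$ elsewhere. Let $\chi_x$ equal $\chi(r)$ on $N_x$ and $0$ elsewhere. Write $D_t=\partial_uP(0,0)$.

**Lemma 4.1.**

(a) *$[P(0,0)]_0\le C\mathbf a\mathbf b$.*

(b) *For functions $u$ on $X$ and $U$ on $t_xL_x$,*
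$$[D_t(\chi_Xu)-\chi_X\Delta_Xu]_0\le C\mathbf b\,r^{-2}[u]_2,\qquad[D_t(\chi_xU)-\chi_x\Delta_xU]_0\le C\mathbf a\,r^{-2}[U]_2.$$

(c) *$[\partial_p^\ell P(p,0)]_0\le C(r+\mathbf a\mathbf b)$ for $\ell=1,2$. On each fixed region $\{r\ge r_1\}$, $\partial_kP(0,0)\to\Lambda$ in $C^{0,\alpha}$ as $t\to0$.*

*Proof.* The function $\mathbf b$ is bounded below on $\{r\le4t_x\}$, and $\mathbf a$ is bounded below on $\{r\ge1\}$. At $p=0$ we have $\langle\sigma\rangle\le C\mathbf b$. On the necks,
$$\langle\zeta_t+\sigma-dA_x\rangle\le C\mathbf b,\qquad r+\langle\zeta_t+\sigma-\beta_x^t\rangle\le C\mathbf a,$$
and on the core of $L_x$ we have $t_x\le C\mathbf a$.

So $P(0,0)$ and the coefficients of $D_t$ differ from the corresponding quantities for $X$ by $O(\mathbf b)$. They differ from those for $t_xL_x$ by $O(\mathbf a)$. Derivatives of $\chi_X$ occur only where $\mathbf b$ is bounded below, and derivatives of $\chi_x$ only where $\mathbf a$ is. This proves (b). It also proves (a) outside $\{4t_x\le r\le1\}$.

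On that region $\sigma=0$ and $\zeta_t=dA_x+\beta_x^t$. Write $\mathsf A=\widehat{dA_x}$ and $\mathsf B=\hat\beta_x^t$, and omit the argument $p=0$. Since $X$, $L_x$ and $C_x$ are special Lagrangian,
$$G(r,\mathsf A)=G(0,\mathsf B)=G(0,0)=0.$$
With $G'$ the derivative in the last variable, it follows that
$$G(r,\mathsf A+\mathsf B)=\int_0^1\big(G'(r,\mathsf A+\varsigma\mathsf B)-G'(0,\varsigma\mathsf B)\big)\mathsf B\,d\varsigma.$$
This has norm at most $C(r+[\mathsf A]_0)[\mathsf B]_0$, which proves (a).

For (c), the bound is clear on $\{r\ge1\}$. On $\{r\le1\}$ the embedding with $u=0$ does not depend on $p$. There (2.2) gives $P(p,0)=\vartheta_x(p)P(0,0)+O(r)$, with all $p$-derivatives, and the bound follows from (a).

On $\{r\ge r_1\}$ we have
$$P(p,0)=P_X\big(p,\;T(\omega^{s,v}|_X)+\eta+\xi_t\big),$$
where $\xi_t$ is independent of $p$ and $\langle\xi_t\rangle\le C\mathbf b\to0$. Differentiating in $k$ gives the last assertion. ∎

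## 5. Solving the equation

Fix noncritical numbers $0<\kappa<\nu<3$ with $\kappa<2$. Let $\varepsilon=\varepsilon(t)\in(0,1]$ be continuous on an open set $\mathcal T$ of scales. Define the weight
$$w=\max(\varepsilon r^\nu,\;t_x^{2-\kappa}r^\kappa)\ \text{ on }N_x,\qquad w=\varepsilon r^\nu\ \text{ elsewhere}.$$
In this section we assume that, as $t\to0$ in $\mathcal T$,
$$t_x^{2-\kappa}/\varepsilon\to0\quad\text{and}\quad\varepsilon t_x^{\nu-2}\to0\quad\text{for all }x,\tag{W1}$$
$$e(t):=t_{\max}+\sup_{N_t}\mathbf a\mathbf b\,r^2/w\to0.\tag{W2}$$
The two terms in $w$ agree at the radius $\rho_x$ given by $\rho_x^{\nu-\kappa}=t_x^{2-\kappa}/\varepsilon$. Condition (W1) says that $\rho_x\to0$ and $\rho_x/t_x\to\infty$. Together with $\varepsilon\le1$, it also gives
$$w\le Cr^2.\tag{5.1}$$

For each component $X'$ of $X$, choose a smooth function $E_{X'}$ supported in $X'\cap\{r\ge3\}$ with integral $1$. For $c\in\mathbb R^{\pi_0(X)}$ write $Ec=\sum c_{X'}E_{X'}$. Define
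$$\mathcal F(s;u,k,c)=\Big(P(p,u)+Ec,\ \big(\Pi_xZ_x(p,u)\big)_x\Big),\qquad p=(s,k).$$
On the domain and target we use the norms
$$\|(u,k,c)\|=\sup\frac{[u]_2}{w}+\frac{|k|+|c|}{\varepsilon},\qquad\|(g,z)\|=\sup\frac{r^2[g]_0}{w}+|z|.$$
Let $D\mathcal F$ denote the derivative in $(u,k,c)$.

**Lemma 5.1.** *For small $t\in\mathcal T$, $D\mathcal F(0;0)$ has a right inverse $Q_t$ with $\|Q_t\|\le C$.*

*Proof.* We construct an approximate right inverse, linear in the data. Let $\|(g,z)\|\le1$. Put $g_x=\chi(r/\rho_x)g$ on $N_x$, and $g_X=g-\sum_x g_x$. Then $g_X$ has norm at most $C\varepsilon$ in $C^{0,\alpha}_{\nu-2}(X)$, and $g_x(t_x\,\cdot)$ has norm at most $C$ in $C^{0,\alpha}_{\kappa-2}(L_x)$.

By Lemma 3.3(b), a fixed right inverse on $X$ solves
$$\Delta_Xu_X+\Lambda k+Ec=g_X,\qquad\|u_X\|_{C^{2,\alpha}_\nu}+|k|+|c|\le C\varepsilon.$$
With this $k$, Lemma 3.2 solves
$$\Delta_xu_x=g_x(t_x\,\cdot),\qquad\Pi_x\mathrm{Fl}(u_x)=z_x-\Pi_x\partial_kZ_x(0,0)k,\qquad\|u_x\|_{C^{2,\alpha}_\kappa}\le C.$$
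Put $U_x=t_x^2u_x(\cdot/t_x)$ and $u=\chi_Xu_X+\sum_x\chi_xU_x$. Since $[U_x]_2\le Ct_x^{2-\kappa}r^\kappa$, we have $\|(u,k,c)\|\le C$.

Near $r=t_x$ we have $u=U_x$. So the flux component of $D\mathcal F(0;0)(u,k,c)$ is $z+O(t_{\max})$.

For small $t$ we have $\chi_Xg_X=g_X$ and $\chi_xg_x=g_x$. So the first component minus $g$ equals
$$\big(D_t(\chi_Xu_X)-\chi_X\Delta_Xu_X\big)+\sum_x\big(D_t(\chi_xU_x)-\chi_x\Delta_xU_x\big)+\big(\partial_kP(0,0)-\chi_X\Lambda\big)k.$$
We estimate the three terms in the target norm, using Lemma 4.1.

*First term.* It is at most $Cb(1/t_{\max})$ on $\{r>1\}$. On the rest of $N_x$ it is at most
$$C\,b(r/t_x)\min\{1,(r/\rho_x)^{\nu-\kappa}\}.$$
This tends to zero uniformly, as one sees by splitting at $r=\sqrt{t_x\rho_x}$.

*Second term.* It is at most
$$C\,a(r)\min\{1,(\rho_x/r)^{\nu-\kappa}\}.$$
This tends to zero uniformly, by splitting at $r=\sqrt{\rho_x}$.

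*Third term.* Since $|k|\le C\varepsilon$, it is at most $C(r_1^{3-\nu}+e(t))$ on $\{r\le r_1\}$. On $\{r\ge r_1\}$ it tends to zero for each fixed $r_1$. So it too tends to zero uniformly.

The error therefore tends to zero in operator norm, and a Neumann series gives $Q_t$. ∎

**Lemma 5.2.** *If $\delta=\|(u,k,c)\|+|s|/\varepsilon$ is small, then*
$$\|D\mathcal F(s;u,k,c)-D\mathcal F(0;0)\|\le C\delta,\qquad\|\mathcal F(s;0)-(0,z^0)\|\le C\big(e(t)+|s|/\varepsilon\big).$$

*Proof.* We have $|p|\le C\varepsilon\delta$. By (5.1), $\langle du\rangle\le C\delta w/r^2\le C\delta$. So the scale-invariant coefficients of $\partial_uP$ change by $O(\delta)$, which bounds the change of $\partial_uP$ in operator norm.

Since $\nu<3$, Lemma 4.1(c) and (W2) give
$$[\partial_p^\ell P(p,0)]_0\le Cw/(\varepsilon r^2)\qquad(\ell=1,2).\tag{5.2}$$
Therefore
$$[\partial_kP(p,u)-\partial_kP(0,0)]_0\le C\langle du\rangle+C|p|\,w/(\varepsilon r^2)\le C\delta w/r^2.$$
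This suffices, because a variation $\dot k$ of norm at most one has $|\dot k|\le\varepsilon\le1$.

Near $r=t_x$ the weight is comparable to $t_x^2$. The estimate for $Z_x$ thus follows from its uniform smoothness.

The second inequality follows from Lemma 4.1(a), from (5.2), and from $Z_x((s,0),0)=z_x^0+O(t_x+|s|)$. ∎

**Proposition 5.3.** *Assume (W1) and (W2). Let $\mathcal P$ be an open set of parameters with $t\in\mathcal T$, on which $|s|/\varepsilon\to0$ as $\varpi\to\varpi_0$. Then gluing holds on $\mathcal P$ with corrections in $V$, and $\dim V\le I(\nu)$.*

*Proof.* **A smooth family of right inverses.** Identify the $N_t$ with a fixed compact manifold, smoothly in $t$. Then $\mathcal F$ is a smooth map between fixed Hölder spaces, and is also smooth in $(s,t)$.

Write $\mathcal D_t=D\mathcal F(0;0)$. For $t$ near a given $t'$, the operators $Q_{t'}(\mathcal D_tQ_{t'})^{-1}$ form a smooth family of right inverses of $\mathcal D_t$. On a small enough neighbourhood of $t'$, their norms are bounded by a constant independent of $t'$. Convex combinations of right inverses are right inverses. So a partition of unity in $t$ lets us assume that $Q_t$ is smooth in $t$ and uniformly bounded.

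**Existence.** By Lemma 5.2, for $\varpi$ near $\varpi_0$ the map
$$h\mapsto h-\mathcal F(s;Q_th)+(0,z)$$
is a $\frac12$-contraction of a small ball of fixed radius. Its fixed point gives $(u,k,c)=Q_th$ with $\mathcal F(s;u,k,c)=(0,z)$ and
$$\|(u,k,c)\|\le C\big(e(t)+|s|/\varepsilon+|z-z^0|\big).\tag{5.3}$$
By the implicit function theorem the solution is smooth in $\varpi$. Elliptic regularity, applied to $P(p,u)=-Ec$ and its parameter derivatives, shows that $u$ is jointly smooth in the point and in $\varpi$.

Let $v(\varpi)$ be the $V$-component of $k$, and put $N_\varpi=\phi_{s,f}(\iota_\xi(N_t))$.

**The SL condition.** By (4.2), $N_\varpi$ is Lagrangian exactly when (I) holds.

Since $P=-Ec$ vanishes on $\{r\le t_x\}$, Stokes' theorem gives $Z_x(p,u)\in\mathcal Z_x$. Hence $Z_x(p,u)=z_x$ exactly.

Fix a component $X'$. Take the image under $\iota_\xi$ of $X'\setminus\bigcup_x\{r<t_x\}$, and cap each boundary component by the cone over it with vertex $x$. The resulting cycle is homologous to $\bar X'$, because the two are homologous relative to the contractible chart balls. Integrating $\operatorname{Im}\Omega^p$ over it gives
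$$[\operatorname{Im}\Omega^s]\cdot[\bar X']=-c_{X'}+\sum_{(x,j)\text{ an end of }X'}t_x^mz_{xj}.$$
So $c=0$ exactly when (II) holds. This is equivalent to $\operatorname{Im}\Omega^s|_{N_\varpi}=0$.

**Convergence.** By (5.1) and (5.3), $p\to0$ and $\sup\langle\xi\rangle\to0$ as $\varpi\to\varpi_0$. On the necks, $\langle\zeta_t-dA_x\rangle\le C\mathbf b$ and $\langle\zeta_t-\beta_x^t\rangle\le C\mathbf a$. This gives both required convergences in scale-invariant $C^{1,\alpha}$ norms. For the SL members of the family, interior elliptic estimates at scale $r$ and interpolation give all higher derivatives.

The bound on $\dim V$ is Lemma 3.3. ∎

## 6. Proofs of Theorems A and B

**Theorem A.** The first statement is the case $\lambda=0$, $\gamma=\gamma_*$ of the second.

For the second, choose noncritical $\kappa,\nu$ with $\lambda<\kappa<\nu<\gamma$, and a number $\theta'$, such that
$$2-\nu<\theta'<\theta\,\frac{2-\kappa}{2-\lambda}.$$
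This is possible with $\kappa$ near $\lambda$ and $\nu$ near $\gamma$, since $\theta>2-\gamma$. Put
$$\mathcal T=\{t_{\max}<1,\ t_{\max}^{2-\lambda}<t_{\min}^\theta\},\qquad\varepsilon=t_{\min}^{\theta'}.$$
The quantities $t_x^{2-\kappa}/\varepsilon$, $\varepsilon t_x^{\nu-2}$ and $|s|/\varepsilon$ are all bounded by positive powers of $t_{\min}$. In particular (W1) holds. The constant factors introduced by the rescaling in §2 do not affect these limits.

We have $b(R)\le CR^{\lambda-2}$. So on $N_x\cap\{r\le1\}$,
$$\mathbf a\mathbf b\,r^2/w\le Ca(r)(t_x/r)^{\kappa-\lambda}\le C\big(a(t_x^{1/2})+t_x^{(\kappa-\lambda)/2}\big).$$
Elsewhere this quantity is at most $Ct_{\max}^{2-\lambda}/\varepsilon\le Ct_{\max}^{\kappa-\lambda}$. Thus (W2) holds. Proposition 5.3 applies, and $I(\nu)\le I(\gamma)$. ∎

**Theorem B.** We may assume $\mu\le3$. Choose $\nu\in(2,\mu)$ with no critical number in $(2,\nu]$, so that $I(\nu)=I(2+)$. Choose any noncritical $\kappa\in(0,2)$. Let $\varepsilon=1$, and let $\mathcal T$ consist of all scales. Then (W1) is immediate.

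We have $a(r)\le Cr^{\mu-2}$. So on $N_x\cap\{r\le1\}$,
$$\mathbf a\mathbf b\,r^2/w\le Cr^{\mu-\nu}b(r/t_x)\le C\big(t_x^{(\mu-\nu)/2}+b(t_x^{-1/2})\big).$$
Elsewhere this quantity is at most $Cb(1/t_{\max})$. Thus (W2) holds, and Proposition 5.3 applies on the whole parameter space. ∎

In both proofs $\dim V=\dim\mathcal O_\nu$. So no correction is needed whenever $\mathcal O_\nu=0$, even if the cones are unstable.

**Recovering Imagi's theorems.** The most general statement in [I] allows factors $1+\beta'_x$ and $1+\gamma'_x$ in the two cohomological conditions, where $\beta'_x,\gamma'_x\to0$ at a power rate. Apply Theorem A with
$$t_x=t\sqrt{1+\beta'_x},\qquad z_x=(1+\gamma'_x)(1+\beta'_x)^{-m/2}\psi^s(x)^mZ(L_x),$$
and with $\lambda=0$, $\gamma=\min(1,\gamma_*)$ and $\theta\in(2-\gamma,2)$. Then $V=0$. Also $\mathfrak f_\nu=0$, so the bubbles stay centred at the points $x$, as they do in [I]. If $X$ has a rate, then $e(t)$ is bounded by a positive power of $t$, and (5.3) gives the power-rate convergence to the bubbles stated there.

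## 7. Proof of Theorem C

Assume the hypotheses of Theorem C. Fix a noncritical $\nu\in(0,2)$, and let $V$ be as in Lemma 3.3.

**Proposition 7.1.** *There are $\delta,C>0$ with the following property. Let $v\in V$, $f\in\mathfrak f_\nu$ and $t>0$ satisfy $|v|+|f|+t\le\delta$. Let $\xi$ be a 1-form on $X\cap\{r>t/2\}$ with $\langle\xi\rangle\le\delta$ on $\{r\ge t\}$. Suppose its graph under $\Phi_X^{0,v}$ is SL for $(\omega^{0,v},\phi_{0,f}^*\Omega)$. Then*
$$|v|+|f|\le Ct^{2-\nu},\qquad\langle\xi\rangle\le C(t/r)^{2-\nu}\ \text{ on }\{r\ge t\}.$$

*Proof.* Since the graph is Lagrangian, $\xi-T(dd^cv|_X)$ is closed. Represent $H^1(X)$ by a fixed space of closed forms that are pulled back from the links on the ends. Let $\xi_0$ be the representative of the class of this form.

Its periods on $\{r=t\}$ are $O(t^2)$. By hypothesis the map $H^1(X)\to\bigoplus_xH^1(\Sigma_x)$ is injective. Hence $\langle\xi_0\rangle\le Ct^2r^{-2}$.

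The remainder is exact. On the part $\{t\le r\le5t\}$ of each end, its primitive differs from a constant $c_{xj}$ by $O(t^2)$. After adding a locally constant function, we may assume that $c$ satisfies the condition in (2.1). Thus
$$\xi=T(dd^cv|_X)+\xi_0+\eta+du,\qquad\eta\in H,\qquad[u]_2\le Ct^2\ \text{ on }\{t\le r\le4t\}.$$

Put $u'=(1-\chi(r/t))u$, extended by zero to $X$. Put $k=(v,f,\eta)$ and $\mathsf M=\|u'\|_{C^{2,\alpha}_\nu}+|k|$. On $\{r\ge4t\}$,
$$\langle\xi\rangle\le C(\mathsf M+t^{2-\nu})r^{\nu-2}.\tag{7.1}$$
On that region, expand the equation $P_X(p,\xi)=0$ using (2.3). This gives
$$[\Delta_Xu'+\Lambda k]_0\le C\big(\langle\xi_0\rangle+\delta\langle\xi\rangle+\delta|k|r\big)\le C(t^{2-\nu}+\delta\mathsf M)r^{\nu-2}.$$
The final bound also holds on $\{r\le4t\}$. There $\Delta_Xu'$ is bounded and supported in $\{r\ge2t\}$, while $[\Lambda k]_0\le Cr|k|$.

Now (3.1) gives $\mathsf M\le C(t^{2-\nu}+\delta\mathsf M)$. For small $\delta$ this yields $\mathsf M\le Ct^{2-\nu}$. The bound on $\xi$ follows from (7.1) on $\{r\geq 4t\}$, and from the hypothesis on $\{t\le r\le4t\}$. ∎

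Now let $N_i$ be SL for $(\omega+dd^cv_i,J,\Omega)$, with $v_i\to0$ in $V$. Suppose $N_i$ converges to $X$ with bubbles $L_x$ at scale $t_i$. Let $\tau_{x,i}=\phi_i(x)$ be the centres of the bubbles in the charts. We claim that
$$|v_i|\le Ct_i^{2-\nu}.\tag{7.2}$$

**Case $\nu>1$.** Take $f_i=(\tau_{x,i})_x\in\mathfrak f_\nu$. The maps $\phi_{0,f_i}^{-1}\circ\phi_i$ fix $S$ and tend smoothly to the identity. So for a fixed large $R$ and all large $i$, Proposition 7.1 applies to $\phi_{0,f_i}^{-1}(N_i)$ with $t=Rt_i$. This gives (7.2).

**Case $\nu<1$.** Put $d_i=\max(t_i,\max_x|\tau_{x,i}|)$. For a fixed large $R$, Proposition 7.1 applies to $N_i$ itself, with $f=0$ and $t=Rd_i$. It gives
$$|v_i|\le Cd_i^{2-\nu},\qquad\langle\xi_i\rangle\le C(d_i/r)^{2-\nu}.\tag{7.3}$$

Suppose $d_i/t_i\to\infty$ along a subsequence. After passing to a further subsequence, $d_i^{-1}N_i\to C_x+\tau$ away from the vertex, for some $x$ and some unit vector $\tau$. By (7.3),
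$$\operatorname{dist}(y,C_x+\tau)=O(|y|^{\nu-1})\to0\quad\text{as }y\to\infty\text{ in }C_x.$$
Along each ray of $C_x$, this distance tends to the length of the normal component of $\tau$. So $\tau$ is everywhere tangent to $C_x$. As in Lemma 3.3(c), $\bar C_x$ is then a plane, a contradiction. Hence $d_i=O(t_i)$, and (7.2) follows.

**Proof of part 1.** Choose a noncritical $\nu\in(\gamma_*,2-\theta)$. By Lemma 3.3(c), $\dim V=I(\nu)>0$. Take any nonzero $v\in V$. Applying (7.2) to $v_i=s_iv$ gives $|s_i|\le Ct_i^{2-\nu}=o(t_i^\theta)$.

**Proof of part 2.** Here $v_i=0$. We showed that $\tau_{x,i}=O(t_i)$, so along a subsequence $t_i^{-1}N_i\to L_x+\tau_x$ for some $\tau_x$. Pass to the limit in (7.3). For every noncritical $\nu\in(0,1)$, the ends of $L_x+\tau_x$ form the graph over $C_x$ of a form $\beta$ with $\langle\beta\rangle=O(r^{\nu-2})$. Elliptic estimates give the same decay for higher derivatives. So $L_x+\tau_x$ has every positive rate. ∎
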